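\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Infinite horizon control and quasi-stationary distributions\\ without coming down from infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Champagnat and Claisse described the blow-up of the value function of an absorbed controlled process, at the critical discount, by an optimization problem over quasi-stationary distributions. They treated non-linear branching processes with superlinear death rates. We study the same question without this assumption, for controlled chains on an arbitrary countable space. For survival-oriented problems, their formula needs no drift condition: in the branching case, almost sure extinction suffices. For extinction-oriented problems, the corresponding statement is false, since the limit may take another value or fail to exist. For these problems we prove general two-sided bounds, and we obtain the formula under a Lyapunov condition with the optimal threshold. For controlled linear branching processes we give an $L\log L$ criterion. When the best action is unique, and itself satisfies the classical $L\log L$ condition, the criterion is necessary and sufficient for this action to be asymptotically optimal.
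\end{abstract}

\section{Introduction}

Consider a controlled jump process $X$ on a countable set $S$, absorbed at a cemetery point $\partial$ at time $\tau$. Given a bounded function $f\geq0$ and a discount parameter $\beta$ of either sign, set
\begin{equation}\label{eq:J}
J_\beta(x,\alpha)=\E^\alpha_x\int_0^\tau e^{\beta t}f(X_t,\alpha_t)\,dt,\qquad
v_\beta=\inf_{\alpha\in\Ac}J_\beta(\cdot,\alpha),\qquad w_\beta=\sup_{\alpha\in\Ac}J_\beta(\cdot,\alpha),
\end{equation}
where $\Ac$ is the set of predictable controls. Minimizing favors extinction and maximizing favors survival.

Let $\Ac_M$ be the set of Markov controls. Each $\alpha\in\Ac_M$ has an extinction rate $\lambda^\alpha$. In good cases $e^{\lambda^\alpha t}\P^\alpha_x(t<\tau)$ converges to some $\eta^\alpha(x)>0$, and the law of $X_t$ given $t<\tau$ converges to a quasi-stationary distribution (QSD) $\pi^\alpha$. Put $\lambda^*=\sup_{\Ac_M}\lambda^\alpha$, $\lambda_*=\inf_{\Ac_M}\lambda^\alpha$ and $f^\alpha(x)=f(x,\alpha(x))$. The main theorems of Champagnat and Claisse \cite[Theorems~5 and~7]{CC} are the formulas
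\begin{align}
\lim_{\beta\uparrow\lambda^*}(\lambda^*-\beta)\,v_\beta(x)&=\inf_{\alpha\in\Ac_M,\ \lambda^\alpha=\lambda^*}\pi^\alpha(f^\alpha)\,\eta^\alpha(x),\tag{E}\label{eq:E}\\
\lim_{\beta\uparrow\lambda_*}(\lambda_*-\beta)\,w_\beta(x)&=\sup_{\alpha\in\Ac_M,\ \lambda^\alpha=\lambda_*}\pi^\alpha(f^\alpha)\,\eta^\alpha(x).\tag{S}\label{eq:S}
\end{align}
They are proved for non-linear branching processes on $\N=\{1,2,\dots\}$ whose death rates satisfy
\begin{equation}\label{eq:superlinear}
d_n(a)\geq\underline d\,n^{1+\epsilon}\qquad\text{for some }\underline d,\epsilon>0 .
\end{equation}
This bound makes the process come down from infinity. Through the criterion of \cite{CV16}, it gives exponential convergence to the QSD, uniformly in the initial state and in the control, and the proofs in \cite{CC} rest on that uniformity. It also excludes every process with the branching property and every chain with bounded rates.

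The aim of this article is to decide whether \eqref{eq:E} and \eqref{eq:S} survive the removal of \eqref{eq:superlinear}. The two formulas turn out to behave differently.

Formula \eqref{eq:S} holds with nothing in place of \eqref{eq:superlinear} but almost sure extinction (Theorem~\ref{thm:survival}). This is true for irreducible controlled chains on any countable space that are absorbed from finitely many states. More generally, it is enough that $\lambda_*$ exceed the absorption rate at infinity. No spectral gap is assumed, and the QSD need not be unique.

Formula \eqref{eq:E} is false in this generality (Theorem~\ref{thm:counter}). It fails for a birth and death process with bounded rates and two actions. With death rates $d_n=2n$, the limit may not even exist. What remains true in general is a pair of bounds (Theorem~\ref{thm:extinction}). They give \eqref{eq:E} under a Lyapunov condition whose threshold cannot be improved. In particular, $d_n/n\to\infty$ suffices. For processes with the branching property, a uniform $L\log L$ condition suffices, and Theorem~\ref{thm:GW} identifies its sharp form.

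To our knowledge, \cite{CC} is the only earlier work on \eqref{eq:E} and \eqref{eq:S}, but several neighboring questions are well understood. For a single chain, the behavior at the critical parameter is the subject of the theory of Kingman \cite{Ki} and Vere-Jones \cite{VJ}. The renewal approach to QSD is developed in \cite{FKMP}, and Lyapunov criteria in \cite{CV23}. We use these ideas throughout. The comparison of the decay rate with the killing rate at infinity appears, for diffusions, in \cite{KS}. On the control side, the optimal exponential rate and its non-linear eigenvalue problem are studied in \cite{AB} for diffusions in bounded domains, and in \cite{BP} for risk-sensitive control of countable chains. These works do not address the blow-up of the discounted value. Expansions of discounted values are known for finite non-negative matrices \cite{Ro}, and at discount zero for countable chains under Lyapunov-type conditions \cite{HS,DH}. Without such conditions Abel limits need not exist; see \cite{BFZ}.

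Section~\ref{sec:model} introduces the model and Section~\ref{sec:main} states the results. Section~\ref{sec:control} reduces both problems to Markov controls, without assuming that the value functions are bounded. Section~\ref{sec:QSD} contains a compactness lemma for excursions, which replaces the uniform convergence used in \cite{CC}. The main results are proved in Section~\ref{sec:proofs}.

\section{Controlled absorbed chains}\label{sec:model}

\subsection{Definition and first properties}

Let $S$ be countably infinite and let $A$ be a compact metric space. Under the action $a\in A$, the process jumps from $x\in S$ to $y\in S\cup\{\partial\}$ at rate $q(x,y,a)\geq 0$, where $q(x,x,a)=0$. We write $q(x,a)=\sum_yq(x,y,a)$ for the total rate and $\kappa(x,a)=q(x,\partial,a)$ for the absorption rate. Functions on $S$ are extended by $0$ at $\partial$, and
\[
\Lc^au(x)=\sum_{y\in S}q(x,y,a)u(y)-q(x,a)u(x).
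\]

We construct the process as in \cite{CC}. Let $Q$ be a Poisson random measure on $\R_+\times\R$ with Lebesgue intensity, relative to a filtration $(\Fc_t)$. Let $\Ac$ be the set of predictable $A$-valued processes. For each $(x,a)$, fix disjoint intervals $I(x,y,a)$ of lengths $q(x,y,a)$, whose endpoints are measurable in $a$ and bounded in $(y,a)$. Under $\alpha\in\Ac$, the process jumps to $y$ at time $t$ when $Q$ has an atom $(t,z)$ with $z\in I(X_{t-},y,\alpha_t)$. It is sent to $\partial$ if it explodes. The hitting time of $\partial$ is $\tau$. A Markov control is a map $\alpha:S\to A$, used as $\alpha_t=\alpha(X_{t-})$. The set $\Ac_M=A^S$ is compact and metrizable for pointwise convergence.

\begin{hypothesis}\label{hyp:chain}
{\rm (i)} The functions $q(x,y,\cdot)$ and $q(x,\cdot)$ are finite and continuous on $A$.\\
{\rm (ii)} Under each Markov control, the chain is non-explosive and irreducible on $S$.
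\end{hypothesis}

This hypothesis is in force throughout. The \emph{non-linear branching processes} of \cite{CC} correspond to $S=\N$, $\partial=0$, $q(n,n+k,a)=b_n(a)p_{n,k}(a)$ and $q(n,n-1,a)=d_n(a)$. Their coefficients are continuous, with $b_n\leq\bar bn$ and $\sum_kkp_{n,k}\leq M$. They do not explode \cite[Proposition~1]{CC}, so Hypothesis~\ref{hyp:chain} only asks that they be irreducible.

\begin{lemma}\label{lem:TV}
If $\alpha_j\to\alpha$ in $\Ac_M$, then for all $x$ and $t$ the law of $(X_s)_{s\leq t}$ under $\P_x^{\alpha_j}$ converges in total variation to its law under $\P^\alpha_x$.
\end{lemma}

\begin{proof}
These laws are carried by paths with finitely many jumps. The density of such a path is a finite product of jump rates and of factors $e^{-q(y,\alpha_j(y))s}$. The densities converge pointwise, and Scheff\'e's lemma applies.
\end{proof}

Two constants describe the model at infinity. The first is
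\[
\kappa_\infty=\inf_{K\text{ finite}}\ \sup_{x\notin K,\,a\in A}\kappa(x,a).
\]
The second, $\lambda_\infty$, is the supremum of the numbers $\lambda_1>0$ for which
\begin{equation}\label{eq:Lyap}
\Lc^aW\leq-\lambda_1W+C\one_K\qquad\text{for all }a\in A,
\end{equation}
for some constant $C$, finite set $K$ and function $W:S\to[1,\infty)$ with finite sublevel sets. We put $\lambda_\infty=0$ if there is no such number. For non-linear branching processes, $\kappa_\infty=0$, and the choice $W(n)=n$ gives
\begin{equation}\label{eq:lambdainfty}
\lambda_\infty\geq\liminf_{n\to\infty}\ \inf_{a\in A}\frac{d_n(a)-b_n(a)\sum_kkp_{n,k}(a)}{n}.
\end{equation}
Thus \eqref{eq:superlinear} implies $\lambda_\infty=\infty$.

\subsection{Markov controls and quasi-stationary distributions}

For $\alpha\in\Ac_M$, define
\[
G^\alpha_\beta g(x)=\E^\alpha_x\int_0^\tau e^{\beta t}g(X_t)\,dt,\qquad
\lambda^\alpha=\sup\{\beta:\ G^\alpha_\beta\one(x)<\infty\}.
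\]
By irreducibility, $\lambda^\alpha$ does not depend on $x$, and $0\leq\lambda^\alpha\leq q(x,\alpha(x))$. The next statement is essentially classical \cite{Ki,FKMP}. We prove it in Section~\ref{sec:QSD}, because we need the formulas that come with the proof.

\begin{proposition}\label{prop:QSD}
Let $\alpha\in\Ac_M$ satisfy $\lambda^\alpha>\kappa_\infty$. Then $\eta^\alpha(x)=\lim_{t\to\infty}e^{\lambda^\alpha t}\P^\alpha_x(t<\tau)$ exists and is finite. Either $\eta^\alpha\equiv0$, or $\eta^\alpha>0$ everywhere. In the second case there is a QSD $\pi^\alpha$, with full support and absorption rate $\lambda^\alpha$, such that for all bounded $g$,
\[
\lim_{t\to\infty}e^{\lambda^\alpha t}\E^\alpha_x[g(X_t)]=\pi^\alpha(g)\,\eta^\alpha(x).
\]
Moreover, in that case $\pi^\alpha(\eta^\alpha)=1$ and $\Lc^\alpha\eta^\alpha=-\lambda^\alpha\eta^\alpha$.
\end{proposition}

Under the hypotheses of \cite{CC}, these are the objects defined there. When $\eta^\alpha\equiv0$, the product $\pi^\alpha(g)\eta^\alpha(x)$ is read as $0$. This convention also covers the case where $\lambda^\alpha=0$ and $\tau<\infty$ almost surely. In all these cases, integration in $t$ gives
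\begin{equation}\label{eq:Abel}
\lim_{\beta\uparrow\lambda^\alpha}(\lambda^\alpha-\beta)\,G^\alpha_\beta g(x)=\pi^\alpha(g)\,\eta^\alpha(x).
\end{equation}

\section{Main results}\label{sec:main}

\subsection{Optimality criterion}

The functions $J_\beta$, $v_\beta$ and $w_\beta$ are those of \eqref{eq:J}. The following is assumed from now on.

\begin{hypothesis}\label{hyp:cost}
The function $f:S\times A\to\R_+$ is bounded and continuous in $a$.
\end{hypothesis}

We abbreviate
\[
\ell^\alpha(x)=\pi^\alpha(f^\alpha)\,\eta^\alpha(x),\qquad \Ac^*=\{\alpha\in\Ac_M:\lambda^\alpha=\lambda^*\}.
\]
A Markov control is called optimal if it realizes the value function at every starting point.

\subsection{Extinction-oriented problems}

\begin{hypothesis}\label{hyp:ext}
We have $\lambda^*>\kappa_\infty$, and $f(x_0,\cdot)>0$ for some $x_0\in S$. In addition, one of the following holds:\\
{\rm (i)} $f$ is bounded away from $0$ outside a finite set of states;\\
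{\rm (ii)} $\kappa$ vanishes outside a finite set of states, and $\tau<\infty$ almost surely under each Markov control.
\end{hypothesis}

Either alternative prevents the controller from avoiding the cost by sending the process to infinity. The second one holds in \cite{CC}. The first one allows supercritical controls.

\begin{theorem}\label{thm:extinction}
Assume Hypothesis~\ref{hyp:ext}. For each $\beta<\lambda^*$, the function $v_\beta$ is finite and there is an optimal Markov control $\alpha_\beta$. The set $\Ac^*$ is not empty, and for all $x\in S$,
\begin{equation}\label{eq:bounds}
\lim_{\delta\downarrow0}\ \inf_{\lambda^\alpha\geq\lambda^*-\delta}\ell^\alpha(x)
\leq\liminf_{\beta\uparrow\lambda^*}(\lambda^*-\beta)v_\beta(x)
\leq\limsup_{\beta\uparrow\lambda^*}(\lambda^*-\beta)v_\beta(x)
\leq\inf_{\alpha\in\Ac^*}\ell^\alpha(x).
\end{equation}
If $\lambda^*<\lambda_\infty$, then \eqref{eq:E} holds with a positive limit. In that case every limit point of $\alpha_\beta$ as $\beta\uparrow\lambda^*$ belongs to $\Ac^*$ and attains the infimum for all $x$.
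\end{theorem}

Take an irreducible non-linear branching process with $d_1>0$, and suppose that $f(x_0,\cdot)>0$ for some $x_0$. Then \eqref{eq:E} holds as soon as the right-hand side of \eqref{eq:lambdainfty} exceeds $\lambda^*$, for instance if $\inf_ad_n(a)/n\to\infty$. Indeed, the rest of Hypothesis~\ref{hyp:ext} then follows from Lemma~\ref{lem:Lyap} with $\beta=0$.

\subsection{Survival-oriented problems}

\begin{theorem}\label{thm:survival}
Assume either that $\lambda_*>\kappa_\infty$, or that $\lambda_*=0$ and $\tau<\infty$ almost surely under each Markov control. For each $\beta<\lambda_*$, the function $w_\beta$ is finite and there is an optimal Markov control $\alpha_\beta$. Formula \eqref{eq:S} holds for all $x\in S$, with $\sup\emptyset=0$.

If the limit is positive, every limit point of $\alpha_\beta$ as $\beta\uparrow\lambda_*$ has extinction rate $\lambda_*$ and attains the supremum for all $x$. If $\kappa_\infty<\lambda_*<\lambda_\infty$, some Markov control has extinction rate $\lambda_*$.
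\end{theorem}

When $\kappa_\infty=0$, and in particular for non-linear branching processes, the assumption is exactly almost sure extinction under each Markov control. The hypotheses of \cite{CC} give $\kappa_\infty=0<\lambda_*$ and $\lambda_\infty=\infty$, so Theorems~\ref{thm:extinction} and~\ref{thm:survival} contain the two main theorems of that paper.

\begin{remark}
The assumption of Theorem~\ref{thm:survival} is needed even without control. Let $Y$ be the walk on $\N$ that jumps up at rate $2$ and down at rate $1$, so that $Y_t/t\to1$. Let $f$ be the indicator of $\bigcup_j[(2j)!,(2j+1)!)$. Then $\eps\int_0^\infty e^{-\eps t}\E f(Y_t)\,dt$ has no limit as $\eps\downarrow0$. Killing $Y$ at rate $1$ everywhere gives a counterexample with $\lambda_*=\kappa_\infty=1$. Killing it only at the state $1$ gives one with $\lambda_*=0$ and $\P_x(\tau=\infty)>0$.
\end{remark}

\subsection{Linear branching processes and counterexamples}\label{sec:GW}

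A \emph{controlled linear branching process} has $S=\N$, $\partial=0$ and
\[
q(n,n+k,a)=n\,r_k(a)\quad(k\geq1),\qquad q(n,n-1,a)=n\,d(a).
\]
We assume that $d$ and the $r_k$ are continuous, that $d>0$ and $b:=\sum_kr_k>0$, and that $\sup_a\sum_kkr_k(a)<\infty$. Hypothesis~\ref{hyp:chain} then holds. The function
\[
\lambda(a)=d(a)-\sum_kkr_k(a)
\]
is upper semicontinuous. We assume that its maximum is positive, and we denote by $A^*$ the set of its maximizers. Lemma~\ref{lem:tail} shows that $\lambda^*=\max_a\lambda(a)$. For $R\in\N$ and $\theta\in(0,1)$, put
\[
\lambda_{R,\theta}(a)=\lambda(a)+\sum_{k>R}k\,r_k(a)\,(1-k^{-\theta}),\qquad\Lambda_R(\theta)=\sup_{a\in A}\lambda_{R,\theta}(a)\geq\lambda^*.
\]
Our criterion is
\begin{equation}\label{eq:G}
\lim_{R\to\infty}\ \limsup_{\theta\downarrow0}\frac{\Lambda_R(\theta)-\lambda^*}{\theta}=0.
\end{equation}
Since $1-k^{-\theta}\leq\theta\log k$, it is implied by the uniform $L\log L$ condition
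\[
\lim_{R\to\infty}\ \sup_{a\in A}\sum_{k>R}r_k(a)\,k\log k=0.
\]

\begin{theorem}\label{thm:GW}
Consider a controlled linear branching process satisfying Hypothesis~\ref{hyp:ext}.

{\rm (i)} If \eqref{eq:G} holds, then so does \eqref{eq:E}. The set $\Ac^*$ consists of the $A^*$-valued Markov controls, and each of them has $\eta^\alpha(x)=x/\pi^\alpha(\id)>0$. Every limit point of $\alpha_\beta$ attains the infimum in \eqref{eq:E} for all $x$.

{\rm (ii)} Suppose that $A^*=\{a^*\}$ and $\sum_kr_k(a^*)k\log k<\infty$. If \eqref{eq:G} fails, then for all $x$,
\[
\liminf_{\beta\uparrow\lambda^*}(\lambda^*-\beta)v_\beta(x)<\ell^{a^*}(x).
\]
Hence $v_\beta(x)\sim J_\beta(x,a^*)$ as $\beta\uparrow\lambda^*$ if and only if \eqref{eq:G} holds.
\end{theorem}

If $A$ is finite, \eqref{eq:E} therefore holds with no moment assumption beyond the mean. Indeed, if every $a\in A^*$ satisfies $\sum_kr_k(a)k\log k<\infty$, then \eqref{eq:G} holds. Otherwise, recall that a subcritical Markov branching process has $\eta>0$ if and only if this sum is finite \cite{HSV,He}. So $\eta^a\equiv0$ for some $a\in A^*$, and all the terms of \eqref{eq:bounds} vanish.

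The last theorem shows that \eqref{eq:superlinear} cannot simply be dropped from \eqref{eq:E}.

\begin{theorem}\label{thm:counter}
Let $f\equiv1$. There are non-linear branching processes of each of the following kinds. They satisfy Hypotheses~\ref{hyp:chain}--\ref{hyp:ext}, and the right-hand side of \eqref{eq:E} is positive and attained.

{\rm (i)} A birth and death process with bounded rates and two actions, for which $(\lambda^*-\beta)v_\beta(x)\to0$ for all $x$.

{\rm (ii)} A controlled linear branching process with $d_n=2n$, with $\lambda_*>0$ and with $\sup_a\sum_kr_k(a)k\log k<\infty$, for which $(\lambda^*-\beta)v_\beta(x)$ has no limit for any $x$.

{\rm (iii)} A process with $d_n=2n$ and $\lambda_\infty=\lambda^*$, for which $(\lambda^*-\beta)v_\beta(x)$ has no limit for any $x$.
\end{theorem}

Thus the strict inequality $\lambda^*<\lambda_\infty$ cannot be relaxed, and the uniform $L\log L$ condition cannot be replaced by a bound on the $L\log L$ moments. We do not give a necessary and sufficient condition for \eqref{eq:E} for general chains. Nor do we identify the order of growth of the value functions when the limits vanish.

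\section{Optimal control problems}\label{sec:control}

\subsection{Preliminaries}

Fix a Markov control $\alpha$ and a base point $x\in S$. We drop $\alpha$ from the notation when no confusion can arise, writing for instance $q(y,z)$ for $q(y,z,\alpha(y))$. Let $T$ be the time of the first jump into $x$, and let $H_y$ be the hitting time of $y$. Define, for $y\in S$,
\begin{gather*}
F_\beta=\E_x[e^{\beta T};T<\infty],\qquad
\mu_\beta(y)=\E_x\int_0^Te^{\beta t}\one_{X_t=y}\,dt,\\
h_\beta(y)=\E_y[e^{\beta H_x};H_x<\infty].
\end{gather*}
By Lemma~\ref{lem:TV} and truncation in time, these quantities are lower semicontinuous in $(\alpha,\beta)$. For $g\geq0$, the strong Markov property gives
\begin{equation}\label{eq:renewal}
G_\beta g(x)=\mu_\beta(g)\sum_{i\geq0}F_\beta^i .
\end{equation}
If $F_\beta<\infty$, irreducibility forces $q(y)>\beta$ for all $y$, and $\mu_\beta(x)=1/(q(x)-\beta)$. Counting the entrances into each state, and conditioning on the first jump, we get for $y\neq x$
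\begin{align}
F_\beta&=\sum_z\mu_\beta(z)q(z,x),&(q(y)-\beta)\mu_\beta(y)&=\sum_z\mu_\beta(z)q(z,y),\label{eq:forward}\\
(q(x)-\beta)F_\beta&=\sum_zq(x,z)h_\beta(z),&(q(y)-\beta)h_\beta(y)&=\sum_zq(y,z)h_\beta(z).\label{eq:backward}
\end{align}
By irreducibility, $\mu_\beta(y)$ and $h_\beta(y)$ are then positive and finite for all $y$. Finally, if $\beta>0$ and $T\wedge\tau<\infty$ almost surely, computing $\E_xe^{\beta(T\wedge\tau)}$ in two ways gives
\begin{equation}\label{eq:mass}
1+\beta\mu_\beta(S)=F_\beta+\mu_\beta(\kappa).
\end{equation}
This applies in particular when $\beta>0$ and $\mu_\beta(S)<\infty$.

To compare with general controls we use value iteration, as in \cite{St}. Fix $\beta$. Choose $c(x)>\max(\beta,0)$ such that all the intervals $I(x,y,a)$ lie in $[-c(x)/2,c(x)/2]$. For $u:S\to[0,\infty]$, put
\[
\Phi^au(x)=\frac{f(x,a)+\sum_{y\in S}q(x,y,a)u(y)+(c(x)-q(x,a))u(x)}{c(x)-\beta},
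\]
and let $\underline\Phi=\inf_a\Phi^a$ and $\overline\Phi=\sup_a\Phi^a$. For $\alpha\in\Ac_M$, let $\Phi^\alpha u(x)=\Phi^{\alpha(x)}u(x)$.

\begin{lemma}\label{lem:iteration}
For all $\alpha\in\Ac$, we have $\lim_k\underline\Phi^k0\leq J_\beta(\cdot,\alpha)\leq\lim_k\overline\Phi^k0$. For $\alpha\in\Ac_M$, we have $J_\beta(\cdot,\alpha)=\lim_k(\Phi^\alpha)^k0$.
\end{lemma}

\begin{proof}
Let $\sigma_0=0$. Let $\sigma_{k+1}$ be the first time after $\sigma_k$ at which $Q$ has an atom $(t,z)$ with $|z|\leq c(X_{\sigma_k})/2$; after absorption, put $\sigma_{k+1}=\sigma_k+1$. Then $X$ is constant on $[\sigma_k,\sigma_{k+1})$ and $\lim_k\sigma_k\geq\tau$. On the event $X_{\sigma_k}=y\in S$, the compensation formula gives
\begin{multline*}
\E\Big[\int_{\sigma_k}^{\sigma_{k+1}}e^{\beta t}f(y,\alpha_t)\,dt+e^{\beta\sigma_{k+1}}u(X_{\sigma_{k+1}})\,\Big|\,\Fc_{\sigma_k}\Big]\\
=\E\Big[\int_{\sigma_k}^{\sigma_{k+1}}(c(y)-\beta)e^{\beta t}\,\Phi^{\alpha_t}u(y)\,dt\,\Big|\,\Fc_{\sigma_k}\Big].
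\end{multline*}
Given $\Fc_{\sigma_k}$, the increment $\sigma_{k+1}-\sigma_k$ is exponential with parameter $c(y)$. The right-hand side therefore lies between $e^{\beta\sigma_k}\underline\Phi u(y)$ and $e^{\beta\sigma_k}\overline\Phi u(y)$, and it equals $e^{\beta\sigma_k}\Phi^\alpha u(y)$ for a Markov control. By induction, the expected cost up to time $\sigma_k$ lies between $\underline\Phi^k0$ and $\overline\Phi^k0$, and equals $(\Phi^\alpha)^k0$ in the Markov case. Let $k\to\infty$.
\end{proof}

\subsection{Minimization problem}

\begin{proposition}\label{prop:min}
For every $\beta$, there is $\alpha\in\Ac_M$ with $v_\beta=J_\beta(\cdot,\alpha)$.
\end{proposition}

\begin{proof}
Let $u_k=\underline\Phi^k0$, which increases to some $u\leq v_\beta$. Fix $x$. The map $a\mapsto\Phi^au_k(x)$ is lower semicontinuous, so it has a minimizer $a_k$. Let $\alpha(x)$ be a limit point of $(a_k)$. For $i\leq k$ we have $\Phi^{a_k}u_i(x)\leq u_{k+1}(x)\leq u(x)$. Letting $k\to\infty$ and then $i\to\infty$ gives $\Phi^\alpha u\leq u$. By Lemma~\ref{lem:iteration}, $J_\beta(\cdot,\alpha)\leq u\leq v_\beta$.
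\end{proof}

\subsection{Maximization problem}

\begin{proposition}\label{prop:max}
Let $\beta<\beta'$, and assume that $\sup_{\alpha\in\Ac_M}G^\alpha_{\beta'}\one(x)<\infty$ for all $x$. Then $J_\beta(x,\cdot)$ is continuous on $\Ac_M$, and there is $\alpha\in\Ac_M$ with $w_\beta=J_\beta(\cdot,\alpha)$.
\end{proposition}

\begin{proof}
The part of $J_\beta(x,\alpha)$ coming from times after $t$ is at most $\|f\|_\infty e^{-(\beta'-\beta)t}G^\alpha_{\beta'}\one(x)$. Continuity thus follows from Lemma~\ref{lem:TV}. Fix $o\in S$, let $\alpha$ maximize $J_\beta(o,\cdot)$ over $\Ac_M$, and put $u=J_\beta(\cdot,\alpha)$.

Given $x\in S$ and $a\in A$, let $\alpha'$ equal $a$ at $x$ and $\alpha$ elsewhere. Put $u'=J_\beta(\cdot,\alpha')$ and take $x$ as base point. The two controls agree until $H_x$, so they have the same function $h_\beta$, and $u-u'=(u(x)-u'(x))h_\beta$. Evaluating at $o$ shows that $u(x)\geq u'(x)$. Since $\Phi^{\alpha'}u'=u'$, we obtain from \eqref{eq:backward}
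\[
\Lc^au(x)+\beta u(x)+f(x,a)=(u(x)-u'(x))\,(q(x,a)-\beta)\,(F^{\alpha'}_\beta-1).
\]
This is non-positive, because $F_\beta^{\alpha'}<1$ by \eqref{eq:renewal}. Hence $\overline\Phi u\leq u$, and Lemma~\ref{lem:iteration} gives $w_\beta\leq u$.
\end{proof}

\section{Quasi-stationary distributions}\label{sec:QSD}

We shall use the following form of Scheff\'e's lemma.
\begin{quote}
$(\ast)$ If $c_j,c:S\to\R_+$ satisfy $\liminf_jc_j\geq c$ pointwise and $\sum c_j\to\sum c<\infty$, then $c_j\to c$ in $\ell^1(S)$.
\end{quote}
The next lemma is the main tool of the paper. Its second part says that no mass escapes to infinity when the limiting chain is recurrent at the parameter $\lambda$.

\begin{lemma}\label{lem:compact}
Let $\alpha_j\to\alpha$ in $\Ac_M$ and $\beta_j\to\lambda>\kappa_\infty$, with $\beta_j\leq\lambda^{\alpha_j}$. Fix a base point, and write $F_j=F^{\alpha_j}_{\beta_j}$, $\mu_j=\mu^{\alpha_j}_{\beta_j}$, $F=F^\alpha_\lambda$ and $\mu=\mu^\alpha_\lambda$.

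{\rm (i)} We have $\limsup_j\mu_j(S)<\infty$, $\mu(S)<\infty$, $F\leq1$ and $\lambda^\alpha\geq\lambda$.

{\rm (ii)} If $F=1$, then $\lambda^\alpha=\lambda$, $\mu_j\to\mu$ in $\ell^1(S)$, and $\mu_j(f^{\alpha_j})\to\mu(f^\alpha)$.
\end{lemma}

\begin{proof}
The proof only uses that $F_j\leq1$ and $\mu_j(S)<\infty$ for large $j$. By \eqref{eq:renewal}, this is true when $\beta_j<\lambda^{\alpha_j}$. Part (i), applied to a constant sequence of controls, then shows that it is also true when $\beta_j=\lambda^{\alpha_j}>\kappa_\infty$. We write $q_j,\kappa_j$ for the rates under $\alpha_j$, and $q,\kappa$ for those under $\alpha$.

(i) Given $z\in S$, choose a path $z=z_0,z_1,\dots,z_n=x$ with $n\geq1$ and positive rates under $\alpha$, which avoids $x$ at intermediate steps. By \eqref{eq:forward},
\[
\mu_j(z_{n-1})q_j(z_{n-1},x)\leq1,\qquad\mu_j(z_{i-1})q_j(z_{i-1},z_i)\leq(q_j(z_i)-\beta_j)\mu_j(z_i)\quad(0<i<n).
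\]
Hence $\limsup_j\mu_j(z)<\infty$. Choose $\delta>0$ and a finite set $K$ such that $\beta_j-\kappa_j\geq\delta$ outside $K$ for all large $j$. By \eqref{eq:mass},
\begin{equation}\label{eq:outside}
\sum_{y\notin K}\mu_j(y)(\beta_j-\kappa_j(y))=F_j-1+\sum_{y\in K}\mu_j(y)(\kappa_j(y)-\beta_j).
\end{equation}
The right-hand side is bounded, so $\limsup_j\mu_j(S)<\infty$. Lower semicontinuity gives $\mu(S)<\infty$ and $F\leq1$. For $\beta<\lambda$ we then have $F^\alpha_\beta<1$, and \eqref{eq:renewal} gives $\lambda^\alpha\geq\lambda$.

(ii) If $F=1$, then $G^\alpha_\lambda\one(x)=\infty$, so $\lambda^\alpha=\lambda$. Also $F_j\to F$ by lower semicontinuity. Apply $(\ast)$ to the first identity in \eqref{eq:forward}: it gives $\mu_j(z)\to\mu(z)$ whenever $q(z,x)>0$. Likewise, if $\mu_j(y)\to\mu(y)$ for some $y\neq x$, the second identity gives $\mu_j(z)\to\mu(z)$ whenever $q(z,y)>0$. Going backward along the paths above, we find that $\mu_j\to\mu$ pointwise. The identity \eqref{eq:outside} also holds for $\mu$, so $(\ast)$ applies to its left-hand side. As $\beta_j-\kappa_j\geq\delta$ outside $K$, the tails of the $\mu_j$ are uniformly small. This proves convergence in $\ell^1(S)$, and the last claim follows from Hypothesis~\ref{hyp:cost}.
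\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:QSD}]
Write $\lambda=\lambda^\alpha$. By Lemma~\ref{lem:compact}, $F_\lambda\leq1$ and $\mu_\lambda(S)<\infty$. Let $\nu(dt)=e^{\lambda t}\P_x(T\in dt)$ on $\R_+$. This measure has a density and has mass $F_\lambda$. Put
\begin{equation}\label{eq:m}
m^\alpha=\lim_{\beta\uparrow\lambda}\frac{1-F_\beta}{\lambda-\beta}=
\begin{cases}\int t\,\nu(dt)=\mu_\lambda(h_\lambda)&\text{if }F_\lambda=1,\\ \infty&\text{if }F_\lambda<1.\end{cases}
\end{equation}
The equality with $\mu_\lambda(h_\lambda)$ comes from $\int t\,\nu(dt)=\int_0^\infty\E_x[e^{\lambda T};t<T<\infty]\,dt$ and the Markov property at time $t$.

For bounded $g\geq0$, the function $Z(t)=e^{\lambda t}\E_x[g(X_t)]$ solves $Z=z+\nu*Z$, where $z(t)=e^{\lambda t}\E_x[g(X_t);t<T]$. The function $z$ is continuous and is dominated by $\|g\|_\infty e^{\lambda t}\P_x(t<T\wedge\tau)$. This bound is integrable, and it is $e^{\lambda t}$ times a non-increasing function. So $z$ is directly Riemann integrable. The key renewal theorem \cite[Ch.~XI]{Fe} says that $Z(t)$ tends to $\int z$ divided by the mean of $\nu$, the limit being $0$ if this mean is infinite or if $\nu$ has mass less than $1$. Thus $Z(t)\to\mu_\lambda(g)/m^\alpha$.

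Now start from $y\neq x$. This state is visited with positive probability before $T$, so $e^{\lambda t}\P_y(t<H_x\wedge\tau)$ is integrable. It therefore tends to $0$, by monotonicity of the probability. Decomposing at $H_x$ gives $e^{\lambda t}\E_y[g(X_t)]\to h_\lambda(y)\mu_\lambda(g)/m^\alpha$. Hence
\begin{equation}\label{eq:formulas}
\eta^\alpha=\frac{\mu_\lambda(S)}{m^\alpha}\,h_\lambda,\qquad\ell^\alpha(x)=\frac{\mu_\lambda(f^\alpha)}{m^\alpha},\qquad\text{and}\quad\pi^\alpha=\frac{\mu_\lambda}{\mu_\lambda(S)}\ \text{ if }m^\alpha<\infty .
\end{equation}
Suppose $m^\alpha<\infty$. Applying the limit to the function $y\mapsto\E_y[g(X_s)]$ shows that $\pi^\alpha$ is a QSD with absorption rate $\lambda$. The last two assertions follow from \eqref{eq:m} and \eqref{eq:backward}.
\end{proof}

We now turn to the consequences of \eqref{eq:Lyap}. We may assume that $K$ contains the base point. For $p\in(0,1]$, concavity gives $\Lc^aW^p\leq-p\lambda_1W^p$ outside $K$. Let $H_K$ be the hitting time of $K$. By Dynkin's formula and localization on finite sets, every Markov control satisfies
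\begin{gather}
\E_y[e^{\beta H_K};H_K<\infty]\leq W(y)^p\qquad(\beta\leq p\lambda_1),\label{eq:L1}\\
(\lambda_1-\beta)G_\beta W\leq W+CG_\beta\one_K,\qquad(\lambda_1-\beta)\mu_\beta(W)\leq W(x)+C\mu_\beta(K)\qquad(\beta<\lambda_1).\label{eq:L2}
\end{gather}

\begin{lemma}\label{lem:Lyap}
Assume \eqref{eq:Lyap}. If $0\leq\beta<\lambda_1$ and $F^\alpha_\beta<1$, then $G^\alpha_\beta W\leq C'W$ for some constant $C'$, and $\lambda^\alpha>\beta$.
\end{lemma}

\begin{proof}
By \eqref{eq:renewal} and irreducibility, $G_\beta\one_K$ is finite. By \eqref{eq:L1} it is bounded by a multiple of $W$, and then \eqref{eq:L2} gives $G_\beta W\leq C'W$. We conclude with a series expansion, in the spirit of the last lemma of \cite{CC}: for $0<\delta<1/C'$, we have $G_{\beta+\delta}W=\sum_{i\geq0}\delta^iG_\beta^{i+1}W<\infty$.
\end{proof}

\begin{lemma}\label{lem:continuity}
Let $\alpha_j\to\alpha$ in $\Ac_M$, with $\lambda_j:=\lambda^{\alpha_j}\to\lambda\in(\kappa_\infty,\lambda_\infty)$. Then $\lambda^\alpha=\lambda$, $\eta^\alpha>0$, and $\ell^{\alpha_j}(x)\to\ell^\alpha(x)$ for all $x$.
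\end{lemma}

\begin{proof}
Take $x$ as base point. Choose $\lambda_1$ as in \eqref{eq:Lyap} and $p<1$ such that $p\lambda_1>\lambda$. Write $F_j,\mu_j,h_j$ for the quantities attached to $(\alpha_j,\lambda_j)$, and $F,\mu,h$ for those attached to $(\alpha,\lambda)$. Only large $j$ are considered.

By Lemmas~\ref{lem:compact} and~\ref{lem:Lyap}, $F_j=1$. So \eqref{eq:backward} reads
\begin{equation}\label{eq:hj}
\sum_zq_j(y,z)h_j(z)=(q_j(y)-\lambda_j)h_j(y)\quad\text{for all }y\in S,\qquad h_j(x)=1.
\end{equation}
Following paths issued from $x$, we see that $h_j(y)$ is bounded in $j$ for each $y$. By \eqref{eq:L1}, $h_j\leq C'W^p$ with $C'$ independent of $j$. By \eqref{eq:L2} and Lemma~\ref{lem:compact}, $\mu_j(W)$ is bounded. Hence $m^{\alpha_j}=\mu_j(h_j)<\infty$, and $\pi^{\alpha_j}=\mu_j/\mu_j(S)$ is a QSD.

Since $\mu_j(S)\geq1/q_j(x)$, the sequence $\pi^{\alpha_j}(W)$ is bounded. A subsequence of $(\pi^{\alpha_j})$ therefore converges in $\ell^1(S)$ to a probability $\pi$ with $\pi(W)<\infty$. By Lemma~\ref{lem:TV}, $\P^\alpha_\pi(t<\tau)=e^{-\lambda t}$, so $\pi(G^\alpha_\lambda\one)=\infty$. Lemma~\ref{lem:Lyap} then rules out $F<1$. Thus $F=1$, and Lemma~\ref{lem:compact} gives $\lambda^\alpha=\lambda$ and $\mu_j\to\mu$ in $\ell^1(S)$.

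The function $h$ solves the limiting version of \eqref{eq:hj}, and $\liminf_jh_j\geq h$. By $(\ast)$, if $h_j(y)\to h(y)$, then $h_j(z)\to h(z)$ whenever $q(y,z)>0$. Starting from $y=x$, we get $h_j\to h$ pointwise. Finally, $h_j\leq C'W^p$, the sequence $\mu_j(W)$ is bounded, and $W^{p-1}$ vanishes at infinity. Therefore $m^{\alpha_j}=\mu_j(h_j)\to\mu(h)=m^\alpha<\infty$, and \eqref{eq:formulas} concludes the proof.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:extinction}}\label{sec:proofext}

Take a convergent sequence of Markov controls whose extinction rates tend to $\lambda^*$. By Lemma~\ref{lem:compact}(i), its limit is in $\Ac^*$. Hence $v_\beta$ is finite for $\beta<\lambda^*$, and the last inequality in \eqref{eq:bounds} follows from \eqref{eq:Abel}. Proposition~\ref{prop:min} provides $\alpha_\beta$.

Fix $x$ and take it as base point. Let $\beta_j\uparrow\lambda^*$ be such that $\alpha_j:=\alpha_{\beta_j}$ converges to some $\alpha$; every sequence has such a subsequence. Put $\eps_j=\lambda^*-\beta_j$ and $\lambda_j=\lambda^{\alpha_j}$, and let $F_j,\mu_j$ be as in Lemma~\ref{lem:compact}. We may assume $\beta_j>\kappa_\infty$.

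Since $J_{\beta_j}(x,\alpha_j)<\infty$ and $f(x_0,\cdot)>0$, formula \eqref{eq:renewal} gives $F_j<1$ and $\mu_j(f^{\alpha_j})<\infty$. It follows that $\mu_j(S)<\infty$, directly under Hypothesis~\ref{hyp:ext}(i), and by \eqref{eq:mass} under Hypothesis~\ref{hyp:ext}(ii). Thus
\begin{equation}\label{eq:finite}
G^{\alpha_j}_{\beta_j}\one<\infty,\qquad\beta_j\leq\lambda_j\leq\lambda^*,
\end{equation}
and $\alpha\in\Ac^*$ by Lemma~\ref{lem:compact}(i).

If $F^\alpha_{\lambda^*}<1$, then $\ell^\alpha(x)=0$ and all the terms of \eqref{eq:bounds} vanish. Suppose that $F^\alpha_{\lambda^*}=1$. Lemma~\ref{lem:compact}(ii) applies both to $(\alpha_j,\beta_j)$ and to $(\alpha_j,\lambda_j)$. So $\mu_j(f^{\alpha_j})$ and $\mu^{\alpha_j}_{\lambda_j}(f^{\alpha_j})$ have the same positive limit. If $m^{\alpha_j}<\infty$, then $F^{\alpha_j}_{\lambda_j}=1$, and convexity in $\beta$ gives $1-F_j\leq(\lambda_j-\beta_j)m^{\alpha_j}\leq\eps_jm^{\alpha_j}$. The last bound is trivial if $m^{\alpha_j}=\infty$. Therefore
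\begin{equation}\label{eq:lower}
\eps_jv_{\beta_j}(x)=\frac{\eps_j\,\mu_j(f^{\alpha_j})}{1-F_j}\geq\frac{\mu_j(f^{\alpha_j})}{m^{\alpha_j}}=(1+o(1))\,\ell^{\alpha_j}(x).
\end{equation}
As $\lambda_j\to\lambda^*$, this proves the first inequality in \eqref{eq:bounds}.

If $\lambda^*<\lambda_\infty$, Lemma~\ref{lem:continuity} gives $F^\alpha_{\lambda^*}=1$ and $\ell^{\alpha_j}(x)\to\ell^\alpha(x)>0$. Together with \eqref{eq:lower} and the upper bound, this shows that $\eps_jv_{\beta_j}(x)\to\ell^\alpha(x)=\inf_{\alpha'\in\Ac^*}\ell^{\alpha'}(x)$. The limit point $\alpha$ does not depend on $x$, and the theorem follows.\qed

\subsection{Proof of Theorem~\ref{thm:survival}}

Assume first that $\lambda_*>\kappa_\infty$. Fix $x$ and take it as base point. By Lemma~\ref{lem:compact}(i) and compactness, $F^\alpha_{\lambda_*}\leq1$ for all $\alpha\in\Ac_M$, and $\sup_\alpha\mu^\alpha_{\lambda_*}(S)<\infty$. The function
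\[
U^\alpha(t)=1-\E^\alpha_x[e^{\lambda_*T};T\leq t]
\]
therefore takes values in $[0,1]$. It is continuous in $\alpha$ by Lemma~\ref{lem:TV}. For $\eps=\lambda_*-\beta>0$, Fubini's theorem and \eqref{eq:renewal} give
\begin{equation}\label{eq:D}
D^\alpha_\eps:=\frac{1-F^\alpha_\beta}{\eps}=\int_0^\infty e^{-\eps t}U^\alpha(t)\,dt,\qquad\eps\, G^\alpha_\beta g(x)=\frac{\mu^\alpha_\beta(g)}{D^\alpha_\eps}.
\end{equation}
For fixed $\eps$, the map $\alpha\mapsto D^\alpha_\eps$ is positive and continuous on the compact set $\Ac_M$. So $\sup_\alpha G^\alpha_\beta\one(x)<\infty$ for all $\beta<\lambda_*$, and Proposition~\ref{prop:max} provides $\alpha_\beta$.

By \eqref{eq:Abel}, the lower limit of $(\lambda_*-\beta)w_\beta(x)$ is at least the right-hand side of \eqref{eq:S}. For the converse, let $\beta_j=\lambda_*-\eps_j\uparrow\lambda_*$ be such that $\alpha_j:=\alpha_{\beta_j}$ converges to some $\alpha$. Because $U^{\alpha_j}\geq0$, Fatou's lemma gives
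\begin{equation}\label{eq:Fatou}
\liminf_jD^{\alpha_j}_{\eps_j}\geq\int_0^\infty U^\alpha(t)\,dt .
\end{equation}
If $F^\alpha_{\lambda_*}<1$, this integral is infinite, and $\eps_jw_{\beta_j}(x)\to0$ by \eqref{eq:D}. If $F^\alpha_{\lambda_*}=1$, Lemma~\ref{lem:compact}(ii) shows that $\lambda^\alpha=\lambda_*$ and $\mu^{\alpha_j}_{\beta_j}(f^{\alpha_j})\to\mu^\alpha_{\lambda_*}(f^\alpha)$. The integral in \eqref{eq:Fatou} is then $m^\alpha$, so
\[
\limsup_j\eps_jw_{\beta_j}(x)\leq\frac{\mu^\alpha_{\lambda_*}(f^\alpha)}{m^\alpha}=\ell^\alpha(x).
\]
This proves \eqref{eq:S}. If the limit is positive for one $x$, it is positive for all $x$ by Proposition~\ref{prop:QSD}. Only the second case can then occur, and $\alpha$ attains the supremum for every $x$. The last assertion of the theorem is Lemma~\ref{lem:continuity}, applied to a convergent sequence of controls whose rates tend to $\lambda_*$.

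Assume now that $\lambda_*=0$ and that absorption is almost sure. The right-hand side of \eqref{eq:S} is $0$, and Proposition~\ref{prop:max} applies to every $\beta<0$. The functions $\alpha\mapsto\eps G^\alpha_{-\eps}\one(x)=1-\E^\alpha_xe^{-\eps\tau}$ are continuous and decrease to $0$ as $\eps\downarrow0$. By Dini's theorem they converge uniformly, so $\eps w_{-\eps}(x)\to0$.\qed

\begin{remark}
The asymmetry between the two problems can be read on \eqref{eq:Fatou}. A maximizer wants the denominator in \eqref{eq:D} to be small, and Fatou's lemma shows that long excursions cannot help. A minimizer wants it to be large, and may gain from rare, very long excursions that disappear in the limit.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:GW}}

We start with a lower bound on the survival probability that holds for all Markov controls.

\begin{lemma}\label{lem:tail}
For a controlled linear branching process, $\lambda^*=\max_a\lambda(a)$, and every $A^*$-valued Markov control belongs to $\Ac^*$. For each $\lambda'>\lambda^*$, there is $c>0$ such that $\E^\alpha_ne^{\beta\tau}\geq c\,n^{\beta/\lambda'}$ for all $\alpha\in\Ac_M$, $n\in\N$ and $\beta>0$.
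\end{lemma}

\begin{proof}
Let $\lambda'>\max_a\lambda(a)$. For $s<1$, put $\psi_a(s)=d(a)-\sum_kr_k(a)(s+\dots+s^k)$. This is continuous in $a$ and decreases to $\lambda(a)$ as $s\uparrow1$. By compactness, there is $s_0\in(0,1)$ such that $\psi_a(s)\leq\lambda'$ for all $a$ and all $s\in[s_0,1)$.

The generator of the process on $\N\cup\{0\}$ maps $n\mapsto s^n$ to $ns^{n-1}(1-s)\psi_a(s)$. Let $s(t)=1-(1-s_0)e^{-\lambda't}$. Then $(s(t-r)^{X_r})_{r\leq t}$ is a bounded supermartingale, so
\[
\P^\alpha_n(\tau\leq t)\leq s(t)^n\leq\exp\big(-(1-s_0)ne^{-\lambda't}\big).
\]
This gives $\lambda^\alpha\leq\lambda'$, and the choice $t=(\log n)/\lambda'$ gives the bound on $\E^\alpha_ne^{\beta\tau}$. Conversely, $\Lc^a\id=-\lambda(a)\,\id$. So an $A^*$-valued control satisfies $\P^\alpha_n(t<\tau)\leq\E_n^\alpha X_t\leq ne^{-t\max_a\lambda(a)}$.
\end{proof}

Part (i) of the theorem follows from the next lemma. We state it along sequences, because this form is needed for Theorem~\ref{thm:counter}.

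\begin{lemma}\label{lem:sequence}
Assume Hypothesis~\ref{hyp:ext}. Let $\theta_j\downarrow0$ satisfy
\[
\lim_{R\to\infty}\limsup_j\frac{\Lambda_R(\theta_j)-\lambda^*}{\theta_j}=0.
\]
Then the conclusions of Theorem~\ref{thm:GW}{\rm(i)} hold, with limits and limit points taken along $\beta_j=\lambda^*-\eps_j$, where $\eps_j=\lambda^*\theta_j/4$.
\end{lemma}

\begin{proof}
\textsl{Step 1: a subsolution.} Let $\theta\leq1/2$ and $R,N\geq8$. Put
\[
u(n)=n\Big(1+\frac nN\Big)^{-\theta},\qquad\rho_k=\Big(1+\frac k{n+N}\Big)^{-\theta},\qquad s=\frac{\theta n}{n+N}.
\]
Then
\[
\frac{\Lc^au(n)}{u(n)}=\sum_{k\geq1}r_k(a)\big[(n+k)\rho_k-n\big]+d(a)\big[(n-1)\rho_{-1}-n\big].
\]
For $-1\leq k\leq R$, convexity gives $\rho_k\geq1-\theta k/(n+N)$, and hence
\[
(n+k)\rho_k-n\geq(1-s)k-\theta k^2/N.
\]
For $k>R$, concavity gives $n(1/\rho_k-1)\leq\theta k$. Moreover $1-\theta\geq4^{-\theta}$ and $4(1+k/N)\leq k$. Hence
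\[
(n+k)\rho_k-n\geq(1-\theta)k\rho_k\geq k^{1-\theta}\geq(1-s)k^{1-\theta}.
\]
With $C_R=\sup_a\big(d(a)+R\sum_kkr_k(a)\big)$, these bounds add up to
\[
\frac{\Lc^au(n)}{u(n)}\geq-(1-s)\lambda_{R,\theta}(a)-\frac{\theta C_R}N\geq-\Lambda_R(\theta)+s\lambda^*-\frac{\theta C_R}N .
\]
Let $\delta\in(0,1)$. Choose $R$, and then $N$, so that $\Lambda_R(\theta_j)-\lambda^*+\theta_jC_R/N\leq\delta\eps_j$ for all large $j$. Let $u_j$ be the function $u$ for $\theta=\theta_j$, and let $g(n)=n\one_{n\leq N}$. For large $j$ and all $a$, we obtain
\[
(\Lc^au_j+\beta_ju_j)(n)\geq\eps_j\Big(\frac{4n}{n+N}-1-\delta\Big)u_j(n)\geq-(1+\delta)\eps_j\,g(n).
\]

\textsl{Step 2: comparison.} Let $\alpha\in\Ac_M$ satisfy $G^\alpha_{\beta_j}\one<\infty$, so that $\E^\alpha_ye^{\beta_j\tau}<\infty$. Since $\beta_j/\lambda^*>1-\theta_j$, Lemma~\ref{lem:tail} gives $u_j(n)\leq C_j\,\E^\alpha_ne^{\beta_j\tau}$ for all $n$. Apply Dynkin's formula to $e^{\beta_jt}u_j(X_t)$, up to the time $\zeta_i=i\wedge\tau\wedge\inf\{t:X_t\geq i\}$. The terminal term is at most $C_j\E^\alpha_y[e^{\beta_j\tau};\zeta_i<\tau]$, which tends to $0$ as $i\to\infty$. Thus
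\begin{equation}\label{eq:comparison}
u_j(y)\leq(1+\delta)\,\eps_j\,G^\alpha_{\beta_j}g(y)\qquad\text{for all }y\in\N .
\end{equation}

\textsl{Step 3: the set $\Ac^*$.} Let $\alpha\in\Ac^*$. Letting $j\to\infty$ in \eqref{eq:comparison} and using \eqref{eq:Abel}, we get $y\leq(1+\delta)\pi^\alpha(g)\eta^\alpha(y)$. In particular $\eta^\alpha>0$. Integrating against $\pi^\alpha$ shows that $\pi^\alpha(\id)<\infty$. Since $g\leq\id$ and $\delta$ is arbitrary, $y\leq\pi^\alpha(\id)\eta^\alpha(y)$ for all $y$. The two sides have the same integral against $\pi^\alpha$, so they are equal. The equation $\Lc^\alpha\eta^\alpha=-\lambda^*\eta^\alpha$ now shows that $\alpha$ is $A^*$-valued.

\textsl{Step 4: the limit.} Pass to a subsequence along which $\alpha_j=\alpha_{\beta_j}$ converges to some $\alpha$. As in Section~\ref{sec:proofext}, \eqref{eq:finite} holds and $\alpha\in\Ac^*$. By Step~3, $F^\alpha_{\lambda^*}=1$, so Lemma~\ref{lem:compact}(ii) applies. By \eqref{eq:renewal} and \eqref{eq:comparison},
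\[
\eps_jv_{\beta_j}(x)\geq\frac{u_j(x)\,\mu_j(f^{\alpha_j})}{(1+\delta)\,\mu_j(g)}\longrightarrow\frac{x\,\pi^\alpha(f^\alpha)}{(1+\delta)\,\pi^\alpha(g)}\geq\frac{\ell^\alpha(x)}{1+\delta}.
\]
Let $\delta\downarrow0$ and combine with the upper bound in \eqref{eq:bounds}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GW}{\rm(ii)}]
Take $1$ as base point. Let $h_\beta$ and $m$ refer to the constant control $a^*$, and put $q^*=b(a^*)+d(a^*)$. Part (i), applied to the control space $\{a^*\}$, shows that $m<\infty$ and $h_{\lambda^*}(n)=n$.

Deaths occur one at a time, so $h_\beta(n)=\prod_{i=2}^n\E_ie^{\beta H_{i-1}}$. Starting from $i$, the time $H_{i-1}$ is the sum of an exponential holding time of parameter $iq^*$ and of an independent non-negative variable. For $0<\beta=\lambda^*-\eps<\lambda^*$, this gives
\begin{equation}\label{eq:hbound}
h_\beta(k+1)\leq(k+1)\prod_{i=2}^{k+1}\frac{iq^*-\lambda^*}{iq^*-\beta}\leq(k+1)\exp\Big(-\frac\eps{q^*}\sum_{i=2}^{k+1}\frac1i\Big)\leq(k+1)\,k^{-\eps/(2q^*)}.
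\end{equation}
Let $\alpha^a$ be the control equal to $a$ at the state $1$ and to $a^*$ elsewhere. By \eqref{eq:backward}, whenever $b(a)+d(a)>\beta$,
\begin{equation}\label{eq:onesite}
(b(a)+d(a)-\beta)(1-F^{\alpha^a}_\beta)=\eps+\lambda(a)-\lambda^*+\sum_kr_k(a)\big(k+1-h_\beta(k+1)\big).
\end{equation}
Take $a=a^*$, divide by $\eps$ and let $\eps\downarrow0$. With $\dot h(n)=\E_n[H_1e^{\lambda^*H_1}]$, we get
\[
(q^*-\lambda^*)\,m=1+\sum_kr_k(a^*)\dot h(k+1).
\]

If \eqref{eq:G} fails, there are $c>0$, $R_j\to\infty$, $\theta_j\downarrow0$ and $a_j\in A$ with $\lambda_{R_j,\theta_j}(a_j)\geq\lambda^*+c\theta_j$. Any limit point $a$ of $(a_j)$ satisfies $d(a)-\sum_{k\leq R}kr_k(a)\geq\lambda^*$ for all $R$. Hence $a_j\to a^*$. Put $\eps_j=2q^*\theta_j$, $\beta_j=\lambda^*-\eps_j$ and $\alpha_j=\alpha^{a_j}$. Using \eqref{eq:hbound} for $k>R_j$, we see that the right-hand side of \eqref{eq:onesite} is at least
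\[
\eps_j+c\theta_j+\sum_{k\leq R_j}r_k(a_j)\big(k+1-h_{\beta_j}(k+1)\big).
\]
By Fatou's lemma,
\[
\liminf_j\frac{1-F^{\alpha_j}_{\beta_j}}{\eps_j}\geq m+\frac{c}{2q^*(q^*-\lambda^*)}>m .
\]
In particular $F^{\alpha_j}_{\beta_j}<1$ for large $j$. By \eqref{eq:mass}, $\mu^{\alpha_j}_{\beta_j}(S)<\infty$, so $\beta_j\leq\lambda^{\alpha_j}$. Lemma~\ref{lem:compact}(ii) then gives $\mu^{\alpha_j}_{\beta_j}(f^{\alpha_j})\to\mu^{a^*}_{\lambda^*}(f^{a^*})>0$. Hence $\limsup_j\eps_jJ_{\beta_j}(1,\alpha_j)<\ell^{a^*}(1)$. Decomposing at $H_1$ gives $J_{\beta_j}(x,\alpha_j)=O(1)+h_{\beta_j}(x)J_{\beta_j}(1,\alpha_j)$, so that
\begin{equation}\label{eq:strict}
\limsup_j\eps_jJ_{\beta_j}(x,\alpha_j)<x\,\ell^{a^*}(1)=\ell^{a^*}(x).
\end{equation}
The final equivalence follows from this, from part (i) and from \eqref{eq:Abel}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:counter}}

\noindent\textsl{Proof of (i).} Let $A=\{0,1\}$, $b_1=1$ and $d_1=2$. For $n\geq2$, put
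\[
(b_n(0),d_n(0))=(1/2,\,3),\qquad(b_n(1),d_n(1))=(1+\delta_n,\,4).
\]
Here $\delta_1=0$, and $(\delta_n)_{n\geq2}$ is a decreasing sequence with $0<\delta_n\leq2^{-n}$, to be chosen below. The drift is at most $-1$ in every state, so extinction is almost sure under each Markov control.

The function $u(n)=2^n$ on $\N$ satisfies $\Lc^au(n)=(-1+a\delta_n)u(n)$. Let $\tilde\P^\alpha$ be the law of the Doob transform by $u$. This chain on $\N$ is not absorbed and jumps from $1$ to $2$ at rate $2$. At $n\geq2$, its birth and death rates are $(1,3/2)$ if $\alpha(n)=0$, and $(2+2\delta_n,2)$ if $\alpha(n)=1$. It is recurrent, because $\prod_n(1+\delta_n)<\infty$. Take $1$ as base point. Comparing the densities of excursions gives
\[
F^\alpha_\beta=\tilde\E^\alpha_1\exp\int_0^T\big(\beta-1+\alpha(X_t)\delta_{X_t}\big)\,dt .
\]
If $\alpha(n)=1$ for some $n\geq2$, then $F^\alpha_1>1$, so $\lambda^\alpha<1$ by Lemma~\ref{lem:compact}(i). If $\alpha(n)=0$ for all $n\geq2$, then $F^\alpha_1=1$, and $\mu^\alpha_1(S)<\infty$ by \eqref{eq:mass}. In that case $\lambda^\alpha=1$, and $m^\alpha=\tilde\E^\alpha_1T<\infty$ since the transformed chain is positive recurrent. So $\lambda^*=1$, and the right-hand side of \eqref{eq:E} is positive and attained.

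Let $T^N$ be the return time to $1$ of the chain that jumps from $1$ to $2$ at rate $2$, and has rates $(1,3/2)$ for $2\leq n<N$ and $(2,2)$ for $n\geq N$. This chain is null recurrent and does not depend on $(\delta_n)$. Hence
\[
D_N(\eps):=\eps^{-1}\,\E\big[1-e^{-\eps T^N/2}\big]\uparrow\infty\qquad\text{as }\eps\downarrow0 .
\]
Choose the $\delta_n$ so small that $D_{n+1}(2\delta_n)\geq n$ for all $n\geq2$.

Given $\eps=1-\beta\in[2\delta_{n+1},2\delta_n]$, let $\alpha$ use the action $1$ exactly on $\{n+1,n+2,\dots\}$. Then $F^\alpha_\beta\leq\tilde\E^\alpha_1e^{-\eps T/2}$. Under $\tilde\P^\alpha_1$, the time $T$ is stochastically larger than $T^{n+1}$, because the birth rates are larger and the death rates are the same. So $(1-F^\alpha_\beta)/\eps\geq D_{n+1}(\eps)\geq n$. By \eqref{eq:mass}, $\beta\mu^\alpha_\beta(S)\leq2/(3-\beta)\leq1$. Therefore $\eps J_\beta(1,\alpha)\leq1/(\beta n)$, which tends to $0$ with $\eps$. Finally, $\P^\alpha_1(X_1=x)$ is bounded below uniformly in $\alpha$, so $J_\beta(x,\alpha)\leq C_xJ_\beta(1,\alpha)$. Thus $\eps v_\beta(x)\to0$ for all $x$.

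\medskip\noindent\textsl{Proof of (ii).} Let $A=\{0\}\cup\{1/j:j\geq2\}$, $k_j=2^{j!}$ and $t_j=\log k_j$. Put $d\equiv2$ and
\[
r_1(0)=1,\qquad r_1(1/j)=1-\frac1{2t_j},\qquad r_{k_j}(1/j)=\frac1{k_jt_j},
\]
all other rates being $0$. These functions are continuous, and $\sum_kr_k(a)k\log k\leq1$. We have $\lambda(0)=1$ and $\lambda(1/j)=1-1/(2t_j)>1/2$. So $\lambda^*=1$ and $A^*=\{0\}$. Also $\lambda_*\geq1/2$, since $\Lc^a\id\leq-\id/2$. The action $0$ gives the linear birth and death process with $\P_1(t<\tau)=1/(2e^t-1)$, so $\ell^0(x)=x/2$.

If $k_j\leq R$, then $\lambda_{R,\theta}(1/j)<1$. If $k_j>R$, then
\[
\lambda_{R,\theta}(1/j)-1=\frac1{t_j}\Big(\frac12-e^{-\theta t_j}\Big).
\]
Taking $\theta=1/t_j$ gives $(\Lambda_R(\theta)-1)/\theta\geq1/2-1/e>0$ whenever $k_j>R$. So \eqref{eq:G} fails, and Theorem~\ref{thm:GW}(ii) gives
\[
\liminf_{\beta\uparrow1}(1-\beta)v_\beta(x)<x/2.
\]
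Now take $\theta_j=1/(2t_j)$. For $i\leq j$ we have $e^{-\theta_jt_i}\geq e^{-1/2}>1/2$, so $\lambda_{R,\theta_j}(1/i)<1$. For $i>j$ we have $\lambda_{R,\theta_j}(1/i)-1\leq1/(2t_{j+1})=\theta_j/(j+1)$. So Lemma~\ref{lem:sequence} applies. It shows that $\Ac^*$ is reduced to the constant control $0$, and that $(1-\beta_j)v_{\beta_j}(x)\to x/2$ along $\beta_j=1-\theta_j/4$. Hence there is no limit.

\medskip\noindent\textsl{Proof of (iii).} Modify the previous example by using the rates of the action $0$ at all states $n\geq2$, whatever the control. The Markov controls of the new model form a subfamily of the previous ones. This subfamily contains the constant control $0$ and the controls $\alpha_j$ of \eqref{eq:strict}. So $\lambda^*=1$, and the right-hand side of \eqref{eq:E} is still $x/2$. By Proposition~\ref{prop:min}, the new value function lies between the old one and $J_\beta(\cdot,0)$, and it is at most $J_\beta(\cdot,\alpha_j)$. After multiplication by $1-\beta$, it therefore has upper limit $x/2$ and a strictly smaller lower limit. Finally, \eqref{eq:lambdainfty} gives $\lambda_\infty\geq1$, and Theorem~\ref{thm:extinction} excludes $\lambda_\infty>1$.\qed

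\end{document}
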